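\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\title{Monolithic modules of rational functions.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Musson's theorem that all finitely generated monolithic modules over a noetherian down-up algebra $A(\alpha,\beta,\gamma)$ are artinian exactly when the roots of $X^2-\alpha X-\beta$ are roots of unity. The only counterexample needed is the module generated by $1/(t-1)$ in a field of rational functions. The converse is proved by one argument for all parameters. The proof works over any field.
\end{abstract}

\section{Introduction}
Call a nonzero left module \emph{monolithic} if it has a smallest nonzero submodule, its \emph{lith}. For a noetherian ring $A$ we are concerned with the condition
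\[
(\diamond)\quad\text{All finitely generated monolithic $A$-modules are artinian.}
\]
Let $A=A(\alpha,\beta,\gamma)$ be a noetherian down-up algebra, as defined in Section 4, and let $q,r$ be the roots of $X^2-\alpha X-\beta$. Musson \cite[Theorem 4.1]{M2} proved that, in characteristic zero, $A$ satisfies $(\diamond)$ if and only if $q$ and $r$ are roots of unity. The known proof is assembled from the cases below.

\medskip\noindent
When $q$ and $r$ are roots of unity there are four cases.
\begin{itemize}
\item[(A.1)] $q\ne r$, and $q,r\ne1$ if $\gamma\ne0$. Here $A$ is finite over its center \cite{CLP}.
\item[(A.2)] $q\ne r=1$ and $\gamma\ne0$. This uses results on the Krull dimension, the center and the primitive ideals of $A$ \cite{CLP}.
\item[(A.3)] $q=r=1$. Here $A$ is the enveloping algebra of $\mathfrak{sl}_2$ \cite{D} or of the Heisenberg algebra \cite{CLP}.
\item[(A.4)] $q=r\ne1$. This uses the Krull dimension of a localization \cite{CM}.
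\end{itemize}
When $q$ is not a root of unity there are three.
\begin{itemize}
\item[(B.1)] $\gamma=0$. A module is constructed over the quantum plane \cite{CM}.
\item[(B.2)] $\gamma\ne0$ and $r\ne1$. A different module is constructed over the quantized Weyl algebra \cite{CM}.
\item[(B.3)] $\gamma\ne0$ and $r=1$. This is the case settled in \cite{M2}, by a general criterion for an extension to be essential. Checking the criterion takes commutation formulas for even and odd powers of $u$, a study of the submodules of $A/A(d-1)$, and a supply of simple lowest weight modules, obtained from a bound on the length of Verma modules.
\end{itemize}

We replace (B.1)--(B.3) by an action of $A$ on the field $K(t)$. For instance, in case (B.3) it is
\[
u\cdot f=tf(t),\qquad d\cdot f=\frac{f(qt)}{t}+\frac{\gamma}{1-q}f'(t).
\]
Clearing denominators shows that this module is monolithic, and the positions of the poles give an infinite descending chain. None of the ingredients listed in (B.3) is needed.

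The construction is given in Section 2 and illustrated in Section 3. In Section 4 we apply it to down-up algebras. There we also prove (A.1)--(A.4), which are quoted in \cite{M2}, by a single argument. Apart from the basic structure of $A$, we quote only Goldie's theorem and the noncommutative Nullstellensatz, both for this last part. The characteristic is arbitrary. Section 5 records what is borrowed from earlier work.

\section{The construction.}
Fix a field $K$ and a nonzero $q\in K$ which is not a root of unity. On $K(t)$ we have the operators of multiplication by $t^{\pm1}$, the derivation $\partial=d/dt$, and the automorphism $\tau$ given by $(\tau f)(t)=f(qt)$. Suppose that a $K$-algebra $A$ acts on $K(t)$ so that the following hold.
\begin{itemize}
\item[(1)] The image of $A$ lies in the algebra generated by $t^{\pm1}$, $\partial$ and $\tau$.
\item[(2)] The image of $A$ contains $t$ and $\tau$.
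\item[(3)] There are $d\in A$ and $n_0\ge0$ such that $d\cdot t^n$ is a nonzero scalar multiple of $t^{n-1}$ for all $n>n_0$.
\end{itemize}

\begin{theorem}\label{con}
If {\rm(1)--(3)} hold, the cyclic submodule $M=A\cdot(t-1)^{-1}$ of $K(t)$ is monolithic and not artinian.
\end{theorem}

\begin{proof}
Let $U$ be a nonzero submodule of $M$. Since $tU\subseteq U$, clearing a denominator gives a nonzero polynomial in $U$. The monomials are eigenvectors of $\tau$ with distinct eigenvalues, so $U$ contains a monomial. Hence it contains $t^n$ for all large $n$, and by (3) it contains $t^{n_0}$. Thus $M$ is monolithic.

For $n\ge0$ let $V_n$ be the subalgebra of $K(t)$ generated by $t^{\pm1}$ and the $(q^it-1)^{-1}$ with $i\ge n$. It is stable under $\partial$ and $\tau$, so it is a submodule by (1). The function $\tau^n\cdot(t-1)^{-1}=(q^nt-1)^{-1}$ lies in $M\cap V_n$. It is not in $V_{n+1}$, because it has a pole at $q^{-n}$. So the chain $M\cap V_0\supset M\cap V_1\supset\cdots$ is strictly descending.
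\end{proof}

\section{Examples.}
The examples in this section are not needed later.

Let $A$ have generators $a,b$ and the relation $ab-qba=\delta$, with $q$ as above. For $\delta=0$ this is the quantum plane, and for $\delta=1$ the quantized Weyl algebra. Put $c=\delta/(1-q)$. The operators $b=t$ and $a=t^{-1}(\tau+c)$ satisfy the relation. Also $\tau=ba-c$ and $a\cdot t^n=(q^n+c)t^{n-1}$, where $q^n+c$ vanishes for at most one $n$. By Theorem \ref{con}, $(\diamond)$ fails, as was first shown in \cite{CM}.

There is an additive version. Suppose that $K$ has characteristic zero and that the relation is $ab-ba=a$. Let $b$ act as $t$, and let $a$ send $f(t)$ to $f(t+1)$. A nonzero submodule of $K(t)$ contains a nonzero polynomial, and applying powers of $a-1$ shows that it contains $1$. The algebras $K[t,(t+i)^{-1}:i\ge n]$ are submodules, and they cut out a strictly descending chain in $A\cdot t^{-1}$. This recovers the failure of $(\diamond)$ for the enveloping algebra of the two-dimensional nonabelian Lie algebra \cite{M1}.

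\section{Down-up Algebras.}
For $\alpha,\beta,\gamma\in K$, the down-up algebra $A=A(\alpha,\beta,\gamma)$ of Benkart and Roby \cite{BR} is generated by $d$ and $u$, subject to
\begin{equation}\label{rel}
d^2u=\alpha dud+\beta ud^2+\gamma d,\qquad
du^2=\alpha udu+\beta u^2d+\gamma u.
\end{equation}
It is noetherian exactly when $\beta\ne0$ \cite{KMP}, and we assume this throughout.

\begin{theorem}\label{main}
Over any field $K$, a noetherian down-up algebra $A(\alpha,\beta,\gamma)$ satisfies $(\diamond)$ if and only if both roots of $X^2-\alpha X-\beta$ are roots of unity.
\end{theorem}

First we arrange that the roots lie in $K$. The following lemma is known, see \cite[Section 2.1]{BCM}.

\begin{lemma}\label{ext}
If $K'/K$ is a finite field extension, then $A$ satisfies $(\diamond)$ if and only if $A'=K'\otimes_KA$ does.
\end{lemma}

\begin{proof}
Property $(\diamond)$ holds if and only if every nonzero element of a finitely generated module has nonzero image in some artinian quotient. In one direction, factor out a submodule maximal among those missing the element. In the other, take an element of the lith.

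Let $c_1,\dots,c_n$ be a basis of $K'$ over $K$, and let $V$ be a finitely generated $A'$-module. For an $A$-submodule $U$, the $A$-linear map
\[
V\longrightarrow(V/U)^n,\qquad v\mapsto(c_iv+U)_i,
\]
has as kernel an $A'$-submodule contained in $U$. Hence $(\diamond)$ passes from $A$ to $A'$. Taking $V$ simple and $U$ a maximal $A$-submodule, we see that simple $A'$-modules have finite length over $A$. Since an $A$-module $M$ embeds in $K'\otimes_KM$, it follows that $(\diamond)$ passes from $A'$ to $A$.
\end{proof}

So we assume that $\alpha=q+r$ and $\beta=-qr$ with $q,r\in K\setminus\{0\}$. If $q\ne1$, put
\[
\epsilon=\gamma/(1-q),\qquad w=du-r\,ud-\epsilon.
\]
Expanding shows that the relations (\ref{rel}) are the same as
\begin{equation}\label{w}
dw=qwd,\qquad wu=quw.
\end{equation}
Theorem \ref{main} now follows from Theorems \ref{neg} and \ref{pos}.

\begin{theorem}\label{neg}
If $q$ is not a root of unity, then $(\diamond)$ fails for $A$.
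\end{theorem}

\begin{proof}
Let $\ell$ be the operator $\epsilon t\partial$ if $r=1$, and the scalar $\epsilon/(1-r)$ otherwise. In both cases $\ell$ commutes with $\tau$, and $t^{-1}\ell t-r\ell=\epsilon$. Define operators on $K(t)$ by
\[
u=t,\qquad d=t^{-1}(\tau+\ell).
\]
Since $\tau t=qt\tau$, we have $w=(q-r)\tau$, $d\tau=q\tau d$ and $\tau u=qu\tau$. So (\ref{w}) holds, and $K(t)$ is an $A$-module satisfying (1). Assumption (2) holds because $\tau=w/(q-1)$ if $r=1$, and $\tau=ud-\ell$ otherwise.

Finally $d\cdot t^n=(q^n+\ell_n)t^{n-1}$, where $\ell_n$ is $\epsilon n$ or $\epsilon/(1-r)$ respectively. If $\ell_n$ takes only finitely many values, then (3) holds because the $q^n$ are distinct. Otherwise $K$ has characteristic zero and $\ell_n=\epsilon n$ with $\epsilon\ne0$. Embed the finitely generated field $\mathbb Q(q,\epsilon)$ in $\mathbb C$. As $|q|^n/n$ tends to $0$ or to $\infty$, it differs from $|\epsilon|$ for large $n$, and again (3) holds. Now apply Theorem \ref{con}.
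\end{proof}

\begin{theorem}\label{pos}
If $q$ and $r$ are roots of unity, then $A$ satisfies $(\diamond)$.
\end{theorem}

We recall the structure of $A$ from \cite{KMP}. The elements $x=ud$ and $y=du$ generate a commutative polynomial algebra $R=K[x,y]$. Let $\sigma$ be the automorphism of $R$ with $\sigma(x)=y$ and $\sigma(y)=\alpha y+\beta x+\gamma$. Then
\begin{equation}\label{gwa}
df=\sigma(f)d,\qquad fu=u\sigma(f)\qquad(f\in R),
\end{equation}
and $A$ is $\mathbb Z$-graded, with $Ru^i$ in degree $i$ and $Rd^i$ in degree $-i$ for $i\ge0$. An ideal $P$ is \emph{stable} if $\sigma(P)=P$. We use two textbook facts.
\begin{itemize}
\item[(G)] In a semiprime noetherian ring, every essential left ideal contains a regular element \cite[2.3.5]{MR}.
\item[(N)] If $L$ is a simple module over a constructible $K$-algebra, then its endomorphism ring is algebraic over $K$ \cite[9.4.21]{MR}.
\end{itemize}
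Constructible algebras include the almost normalizing extensions of commutative affine algebras. Since $uR=Ru$, $dR=Rd$ and $du-ud\in R$, the algebra $A$ is such an extension of $R$, so (N) applies to it.

\begin{lemma}\label{fit}
Let $M$ be a finitely generated monolithic $A$-module with lith $L$.
\begin{itemize}
\item[{\rm(a)}] Let $\theta\in\End_KM$ satisfy $\theta L=0$, $d\theta=c\theta d$ and $\theta u=cu\theta$, where $0\ne c\in K$. Then $\theta$ is nilpotent, and $M$ is artinian if $\Ker\theta$ is.
\item[{\rm(b)}] Every $A$-endomorphism of $M$ is algebraic over $K$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Images and preimages of submodules under $\theta$ are submodules. As $M$ is noetherian, $\Ker\theta^n\cap\theta^nM=0$ for large $n$. Since $L\subseteq\Ker\theta^n$, this forces $\theta^n=0$. For the second claim, note that $\theta^i$ embeds the lattice of submodules of $\Ker\theta^{i+1}/\Ker\theta^i$ in that of $\Ker\theta$.

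(b) An endomorphism preserves $L$, so by (N) some nonzero polynomial in it kills $L$. Apply (a) with $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
Suppose not. Choose a stable ideal $P$ of $R$ maximal among those that kill some finitely generated, non-artinian monolithic module. Let $M$ be such a module for $P$, with lith $L$. It is a module over the graded ring $B=A/AP$, whose part of degree zero is $D=R/P$.

\medskip\noindent
\emph{Step 1. The fixed ring $D^\sigma$ is algebraic over $K$, and the only stable ideals of $D$ are $0$ and $D$.}

Let $0\ne f\in D$ be an eigenvector of $\sigma$. Its kernel on $M$ is killed by a stable ideal larger than $P$, so is artinian. By Lemma \ref{fit}(a), $fL\ne0$, and therefore $fL=L$. In particular $D^\sigma$ embeds in the division ring $\End_AL$, so by (N) it is a field algebraic over $K$.

The map $\sigma$ is triangularizable on the span of $1,x,y$, with eigenvalues $1,q,r$. Hence every nonzero stable ideal of $D$ contains an eigenvector $f$, whose eigenvalue has the form $q^ir^j$. Some positive power of $f$ lies in $D^\sigma$, and it is nonzero because $fL=L$. So $f$ is a unit.

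\medskip\noindent
\emph{Step 2. The algebra $D$ is reduced and infinite dimensional.}

The nilradical is stable, so it is zero. If $\dim D<\infty$, then $D$ is a finite product of finite extensions of $K$, so $\sigma^n=1$ on $D$ for some $n\ge1$. By (\ref{gwa}), in $B$ we then have
\[
du^n=u^{n-1}\sigma^n(x)=u^nd,\qquad d^nu=\sigma^n(x)d^{n-1}=ud^n.
\]
Thus $u^n$ and $d^n$ are central, and they act algebraically on $M$ by Lemma \ref{fit}(b). As $B=DK[u]+DK[d]$, this makes $M$ finite dimensional, a contradiction.

\medskip\noindent
\emph{Step 3. Let $B(n)$ be the span in $B$ of the words of length at most $n$ in $u,d$. Then $\dim B(n)=O(n^2)$, $\dim D/xD<\infty$, and $B$ is semiprime.}

If $q=r=1$, put $z=(y-x)^2-\gamma(x+y)$. Otherwise label the roots so that $q\ne1$, and put $z=w^m$, where $m$ is the order of $q$. In both cases $\sigma(z)=z$, so by Step 1 the ideal $P$ contains a monic polynomial in $z$. If this polynomial has total degree $e$ in $x,y$, then its coefficient of $y^e$ is $1$. Dividing by it, we write the image in $D$ of any polynomial of degree at most $n$ as a combination of the $x^iy^j$ with $i\le n$ and $j<e$. Thus $\dim D/xD\le e$. By (\ref{gwa}), a word of length at most $n$ equals $fu^i$ or $fd^i$ with $i,\deg f\le n$. Hence $\dim B(n)\le e(n+1)(2n+1)$.

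The largest finite dimensional ideal of $D$ is stable and proper, so it is zero. It contains the annihilator of $x$, which is a finitely generated $D/xD$-module. So $x$ is regular in $D$, and so are $u^id^i$ and $d^iu^i$, these being products of elements $\sigma^j(x)$. Now take a nonzero element of an ideal of $B$. Multiplying it on the right by a power of $u$ or $d$ gives an element whose top homogeneous component is a nonzero element of $D$. As $D$ is reduced, the ideal is not nilpotent.

\medskip\noindent
\emph{Step 4. Some ideal $J$ of finite codimension in $B$ kills every finite dimensional $B$-module.}

Each maximal ideal of $D$ has infinite $\sigma$-orbit, since the intersection of a finite orbit would be a proper stable ideal of finite codimension. By Step 3, the set $F$ of maximal ideals containing $x$ or $y=\sigma(x)$ is finite. So we can choose $k\ge1$ with $\sigma^j(F)\cap F=\emptyset$ for all $j\ge k$.

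A finite dimensional module $V$ is the direct sum of its primary components $V_{\mathfrak m}$ over $D$. By (\ref{gwa}), $dV_{\mathfrak m}\subseteq V_{\sigma(\mathfrak m)}$ and $uV_{\mathfrak m}\subseteq V_{\sigma^{-1}(\mathfrak m)}$. Along an orbit, the first nonzero component is killed by $y=du$ and the last by $x=ud$. The corresponding maximal ideals lie in $F$, so they are fewer than $k$ steps apart. Hence the ideal $J$ generated by $u^k$ and $d^k$ kills $V$. Since $D/u^kd^kD$ is finite dimensional by Step 3, so is $B/J$.

\medskip\noindent
\emph{Step 5. The module $M$ is artinian.}

For $v\in M$ the left ideal $\{b\in B:bv\in L\}$ is essential, because $L$ is essential in $M$. By (G), $M/L$ is a finite sum of images of modules $N=B/Bb$ with $b$ regular. It suffices to show that such a module $N$ is artinian.

Say $b\in B(s)$, and let $N(n)$ be the image of $B(n)$ in $N$. For $n\ge s$ we have $B(n-s)b\subseteq B(n)$, so $\dim N(n)\le\dim B(n)-\dim B(n-s)$. Therefore
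\[
n\dim N(n)\le\sum_{j=1}^n\dim N(n+js)\le\dim B(n+ns).
\]
By Step 3 there is a constant $C$ with $\dim N(n)\le Cn$ for all $n\ge1$.

Let $N_0\supseteq N_1\supseteq\cdots$ be submodules of $N$, and let $Q_i(n)$ be the image of $N_i\cap N(n)$ in $Q_i=N_i/N_{i+1}$. Then
\[
\sum_i\dim Q_i(n)\le\dim N(n)\le Cn.
\]
For large $n$ the space $Q_i(n)$ generates $Q_i$, and it is a submodule if it equals $Q_i(n+1)$. So if $Q_i$ is infinite dimensional, then $\dim Q_i(n)$ is eventually strictly increasing. It follows that at most $C$ of the $Q_i$ are infinite dimensional. Hence there is an $i$ such that $N_i/N_j$ is finite dimensional for all $j\ge i$. By Step 4 all these $N_j$ contain $JN_i$. Since $N_i/JN_i$ is finite dimensional, the chain stops.

Thus $M$ is artinian, contrary to its choice.
\end{proof}

\section{Remarks and Problems.}
\begin{itemize}
\item[(a)] The shape of our counterexample comes from \cite[Theorem 3.1]{CM} and \cite[Section 4]{M2}. There too, a generator of the algebra minus $1$ sends the cyclic vector to a weight vector, and a normal element produces the descending chain. The form (\ref{w}) of the relations appears in \cite[Section 2]{CM}, the submodule $K[t^{\pm1}]$ is a weight module of the kind studied in \cite{BR}, and the action of $q$-difference operators on rational functions is classical. What is added here is the idea of placing the whole extension inside $K(t)$. One then needs no essentiality criterion, and no description of the submodules of the quotient by the lith.

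\item[(b)] Lemma \ref{fit}(a) is the Fitting argument of \cite[1.5]{CLP}, where the version for normal elements is credited to Jategaonkar. The passage to $M/L$ in Step 5 is as in \cite[1.4]{CLP}, and the count that follows is modelled on Bernstein's proof that holonomic modules have finite length. Steps 4 and 5 amount to showing that $B$ has Krull dimension at most one. This could also be deduced from \cite[Theorem 1.2]{BV}, which is used in \cite{CM}.

\item[(c)] The criterion of \cite{M2} also applies, in characteristic zero, to the algebras with relation $ab-ba=a^m$ for $m\ge2$. These are not covered by Section 3. Is there an equally simple module of functions for them?
\end{itemize}

\end{document}
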